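\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\f}{\varphi}
\tikzset{nd/.style={circle,draw,inner sep=1pt,minimum size=17pt,font=\small}}

\title[Compact garlands in dimension six]{Incommensurable compact garlands in hyperbolic six-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter polytopes, admissible facets, commensurability, exponential growth}

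\begin{document}

\begin{abstract}
We construct a compact hyperbolic Coxeter $6$-polytope with admissible facets, and a periodic Coxeter $6$-polytope with the same admissible facets but a different ambient group. Gluing them gives exponentially many commensurability classes of nonarithmetic cocompact lattices in $\H^6$ whose quotient by the reflection subgroup is infinite cyclic. This is a weakened form of the six-dimensional question of Bogachev, Douba and Raimbault. The question itself, which asks for a trivial quotient, remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Compact hyperbolic Coxeter polytopes are scarce above dimension five. Examples are known up to dimension $8$, by the work of Bugaenko \cite{Bug84,Bug90,Bug92}. Vinberg excluded all dimensions above $29$ \cite{Vin85}, and a recent preprint of Kolpakov lowers this to $17$ \cite{Kol26}. In dimension six, the polytopes with at most ten facets have been classified \cite{Tum07,Mcl26}. Allcock obtained infinitely many compact $6$-polytopes by repeated doubling \cite{All06}, but doubling does not change the commensurability class.

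New classes come from gluing polytopes along \emph{admissible} facets, that is, facets orthogonal to all their neighbors. Bogachev, Douba and Raimbault \cite{BDR} proved that Makarov's garlands \cite{Mak68} give infinitely many commensurability classes of compact polytopes in dimensions $4$ and $5$. Their proof builds on the work of Gromov and Piatetski-Shapiro \cite{GPS}, Raimbault \cite{Rai13}, and Gelander and Levit \cite{GL14}. For noncompact polytopes, Vinberg glued nonarithmetic examples in dimensions up to $12$, and in dimensions $14$ and $18$ \cite{Vin15}. Guo, Ma, Zang and Zheng \cite{GMZZ} proved exponential growth of the number of classes in dimensions $4,5,6,7,9$.

The compact case in dimension six is singled out in \cite{BDR}. It is the only dimension where infinitely many compact polytopes are known but infinitely many classes are not. No nonarithmetic compact Coxeter $6$-polytope is known at all.

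A garland needs two blocks with a common admissible facet. Our first result supplies one of them. Let $F$ be Makarov's five-dimensional block, described in Section~\ref{sec:prelim}.

\begin{maintheorem}\label{thm:A}
There is a compact Coxeter polytope in $\H^6$ with two disjoint admissible facets, both isometric to $F$.
\end{maintheorem}

Our second block also has $F$ as an admissible facet, but it is an infinite polytope, invariant under a loxodromic isometry with compact quotient. This is enough for the following result. For a lattice $\Gamma$, let $W(\Gamma)$ be the subgroup generated by all reflections in $\Gamma$.

\begin{maintheorem}\label{thm:B}
There is a constant $c>1$ such that, for all $V\gg1$, there are at least $c^V$ pairwise incommensurable cocompact lattices $\Gamma<\Isom(\H^6)$ of covolume less than $V$ with
\[\Gamma/W(\Gamma)\cong\Z.\]
None of them is quasi-arithmetic. Each orbifold $\Gamma\backslash\H^6$ is a compact convex polytope in which two disjoint facets are identified and all the others are mirrors.
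\end{maintheorem}

Theorem~\ref{thm:B} falls short of the question in \cite{BDR}. A compact Coxeter polytope corresponds to $\Gamma=W(\Gamma)$, and we have not been able to remove the pair of identified facets. The lattices we obtain are nonarithmetic counterparts of Nikulin's reflective groups of hyperbolic type \cite{Nik00}, whose chamber has an infinite, virtually cyclic symmetry group preserving a geodesic. We know of no earlier nonarithmetic cocompact examples of this kind in dimension six.

Section~\ref{sec:prelim} fixes notation and gives a compactness test. The two blocks are constructed in Sections~\ref{sec:cap} and~\ref{sec:tube}. Their ambient groups are compared in Section~\ref{sec:inv}, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:garland}. All calculations can be checked by hand.

\section{Preliminary}\label{sec:prelim}

Put $\f=(1+\sqrt5)/2$ and $K=\Q(\sqrt5)$. We write $x\cdot y$ for the Lorentzian product and $x^2=x\cdot x$. A facet is named by an outward normal vector, which need not be a unit vector. The reflection in $x^\perp$ is $r_x$.

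Two facets $x,y$ with $x\cdot y\le0$ meet at the angle $\theta$ given by $\cos\theta=|x\cdot y|/\sqrt{x^2y^2}$ when this ratio is less than $1$. They are ultraparallel when it exceeds $1$. For vectors of norm $2$, the products $0,-1,-\f$ correspond to the angles $\pi/2,\pi/3,\pi/5$.

A set of normals is \emph{elliptic} if its Gram matrix is positive definite. The linear diagrams $[5,3,3,3]$ and $[5,3,3,5]$ are Lann\'er diagrams: they have signature $(4,1)$ and all their proper subdiagrams are elliptic.

Let $E$ be a finite set of spacelike vectors spanning $\R^{n,1}$, with nonpositive pairwise products and connected diagram. By \cite[Theorems 2.1 and 3.1]{Vin85}, the cone $C=\{x: x\cdot y\le0\text{ for all }y\in E\}$ defines an acute-angled polytope $P(E)\subset\H^n$ with facets $E$. Its faces correspond to the elliptic subsets of $E$. We use the following form of Vinberg's criterion.

\begin{lemma}\label{lem:compact}
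Let $\mathcal V$ be a nonempty family of elliptic $n$-element subsets of $E$. Suppose that every $(n-1)$-element subset of a member of $\mathcal V$ lies in exactly two members. Then $P(E)$ is compact, and $\mathcal V$ is its set of vertices.
\end{lemma}

\begin{proof}
The cone $C$ is pointed, so it is the cone over a convex polytope, whose edge graph is connected. Each member of $\mathcal V$ is a simple vertex lying in $\H^n$. By hypothesis, all $n$ edges at that vertex end in members of $\mathcal V$. Hence there are no other vertices, and $P(E)$ is the convex hull of finitely many points of $\H^n$.
\end{proof}

Suppose two convex polytopes lie on opposite sides of a common facet. Their union is convex if, at every ridge of that facet, the two dihedral angles add up to at most $\pi$. A ridge where the sum equals $\pi$ disappears. In particular, gluing Coxeter polytopes along isometric admissible facets gives a Coxeter polytope.

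The polytope $F\subset\H^5$ has eight facets. Six of them, $f_1,\dots,f_6$, form a basis of $\R^{5,1}$. Here $f_1,f_2,f_3,f_4$ form the chain $[5,3,3]$, and $f_5,f_6$ are orthogonal to each other and joined to $f_4$ by simple edges. The seventh facet is orthogonal to $f_1,\dots,f_4,f_5$ and has negative product with $f_6$. The eighth is defined in the same way with $f_5$ and $f_6$ exchanged. These conditions determine $F$ up to isometry. It is the polytope $P_2^5$ of \cite{BDR}.

\section{A six-dimensional compact polytope with admissible facets}\label{sec:cap}

\subsection{A polytope with eleven facets}

Let $V_1$ be the quadratic space over $K$ with basis $h_1,\dots,h_5,m,m'$, defined as follows. The $h_i$ have norm $2$ and form the chain $[5,3,3,5]$. They are orthogonal to $m$ and $m'$, and
\[m^2=m'^2=4,\qquad m\cdot m'=-2\f.\]
The signature of $V_1$ is $(6,1)$. In this section, a prime denotes the image under the involution $h_i\leftrightarrow h_{6-i}$, $m\leftrightarrow m'$. Define $c$ and $d$ by
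\begin{align*}
\sqrt5\,c&=\f h_1+2h_2+\sqrt5\f h_3+2\f^2h_4+\f^3h_5-2\f m-\f^2m',\\
\sqrt5\,d&=\f^5h_1+2\f^4h_2+\sqrt5\f^3h_3+2\f^2h_4+\f^{-1}h_5-2\f m-\f^2m'.
\end{align*}
Then $c^2=d^2=2$. The only other nonzero products of $c$ or $d$ with the eleven vectors $h_i,m,m',c,c',d,d'$ are
\[c\cdot h_2=-1,\qquad c\cdot m=d\cdot m=-2,\qquad d\cdot h_5=d\cdot c=-2\f,\qquad d\cdot d'=-2\f^4.\]
These vectors are therefore the facets of a Coxeter polytope $P_0$, with the diagram of Figure~\ref{fig:P0}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.25]
\node[nd](h1) at (0,0){$h_1$};\node[nd](h2) at (1,0){$h_2$};\node[nd](h3) at (2,0){$h_3$};
\node[nd](h4) at (3,0){$h_4$};\node[nd](h5) at (4,0){$h_5$};
\node[nd](c) at (1,1){$c$};\node[nd](cc) at (3,1){$c'$};
\node[nd](m) at (1,2){$m$};\node[nd](mm) at (3,2){$m'$};
\node[nd](d) at (0,2){$d$};\node[nd](dd) at (4,2){$d'$};
\draw (h1)--node[above]{$5$}(h2) (h2)--(h3) (h3)--(h4) (h4)--node[above]{$5$}(h5);
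\draw (h2)--(c) (h4)--(cc) (c)--node[left]{$4$}(m) (cc)--node[right]{$4$}(mm);
\draw (m)--node[above]{$5$}(mm) (d)--node[above]{$4$}(m) (mm)--node[above]{$4$}(dd);
\end{tikzpicture}
\caption{The polytope $P_0$. The five dotted edges $dc$, $dh_5$, $d'c'$, $d'h_1$ and $dd'$ are not drawn.}
\label{fig:P0}
\end{figure}

\begin{proposition}\label{prop:P0}
The polytope $P_0$ is compact. Its facet $d$ meets exactly the facets $h_1,h_2,h_3,h_4,c',m,m'$.
\end{proposition}

\begin{proof}
Put $S=\{h_1,\dots,h_5,c,c'\}$. Consider the twelve sets $S\setminus\{i,j\}$ with
\[i\in\{h_1,h_2,c\},\qquad j\in\{h_3,h_4,h_5,c'\}.\]
They are the vertices of a combinatorial product $\Delta^2\times\Delta^3$. The table gives the type of $\{m\}\cup(S\setminus\{i,j\})$ in the nine cases where it is elliptic.
\[
\begin{array}{c|cccc}
 &h_3&h_4&h_5&c'\\\hline
h_1&B_3+H_3&B_4+2A_1&B_6&(d')\\
h_2&B_2+H_3+A_1&B_2+4A_1&B_2+A_3+A_1&B_2+H_3+A_1\\
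c&H_3+I_2(5)+A_1&H_3+3A_1&(d)&(m')
\end{array}
\]
In each of the other three cases, $S\setminus\{i,j\}$ is a Lann\'er diagram $X$, and the vector $y$ in parentheses is orthogonal to $X$. Each of the five sets $\{m,y\}\cup(X\setminus\{x\})$, $x\in X$, is elliptic. For $y=m'$ and $y=d$, this is because $\{m,y\}$ is elliptic and orthogonal to $X$. For $y=d'$, removing $d'$ leaves one of
\[B_5,\quad B_4+A_1,\quad B_3+I_2(5),\quad B_2+H_3,\quad H_4+A_1,\]
and $d'$ is orthogonal to it.

Let $\mathcal V$ consist of these $9+15$ sets, their images under the involution, and the set $S\setminus\{h_3\}$ of type $2H_3$. We check the hypothesis of Lemma~\ref{lem:compact}.

The members containing $m$ are the vertices of $\Delta^2\times\Delta^3$ with three vertices truncated. So every five-element subset containing $m$ of a member lies in exactly two members. The same holds for $m'$.

Now take a five-element subset of a member that contains neither $m$ nor $m'$. If it contains $d$ or $d'$, it is completed by $m$ and by $m'$. Otherwise it has the form $S\setminus\{i,j\}$. The six pairs in the table that give an elliptic set and avoid $h_3$ are permuted by the involution, so for these the completions are again $m$ and $m'$. If the pair contains $h_3$, the completions are $S\setminus\{h_3\}$ and the one obtained by adding whichever of $m,m'$ applies.

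Hence $P_0$ is compact. The neighbors of $d$ can be read from $\mathcal V$.
\end{proof}

\begin{remark}
The polytope $P_0$ is arithmetic by Vinberg's criterion, so it could also be found by Vinberg's algorithm. We claim no priority for $P_0$ itself. What matters here is that the pair $m,m'$ can be removed, by a variant of Allcock's doubling.
\end{remark}

\subsection{Unfolding a ridge}

The reflections $r_m,r_{m'}$ generate a dihedral group $D$ of order $10$. Put $P_1=\bigcup_{\gamma\in D}\gamma P_0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $y$ be a facet of $P_0$ other than $m,m'$. Since $y\cdot m$ and $y\cdot m'$ are nonpositive, $\gamma y-y$ is a nonnegative combination of $m,m'$ for every $\gamma\in D$. Thus the inequality $x\cdot\gamma y\le0$ holds on $P_0$. It follows that $P_1$ is the convex polytope defined by all these inequalities.

Whenever $y$ meets $m$ or $m'$, the angle is $\pi/2$ or $\pi/4$. In $P_1$, such a ridge disappears or becomes a right angle. All other angles of $P_1$ are angles of $P_0$. So $P_1$ is a compact Coxeter polytope.

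The stabilizer of $d$ in $D$ is $\langle r_{m'}\rangle$. Hence the facet $d$ of $P_1$ is the facet $d$ of $P_0$ doubled across $m'$. By Proposition~\ref{prop:P0}, its neighbors in $P_1$ are
\[h_1,\ h_2,\ h_3,\ h_4,\quad c',\quad r_{m'}c'=c'+m',\quad r_md=d+m,\quad r_{m'}(d+m).\]
All eight are orthogonal to $d$, so the facet is admissible.

We have $c'\cdot(c'+m')=0$, so the first six vectors have the diagram of $f_1,\dots,f_6$. The vector $d+m$ is orthogonal to $h_1,\dots,h_4,c'$, and $(d+m)\cdot(c'+m')=-2\f<0$. The last vector is its image under $r_{m'}$. The facet is therefore isometric to $F$. By symmetry the same holds for $d'$, which is ultraparallel to $d$.
\end{proof}

Let $P_2$ be the double of $P_1$ along $d'$. Then $d$ is an admissible facet of both $P_1$ and $P_2$, and $\vol P_2=2\vol P_1$.

\section{A six-dimensional periodic polytope}\label{sec:tube}

The second block starts from two Lann\'er diagrams of order four whose union has a singular Gram matrix, as in Esselmann's products of simplices \cite{Ess96}. In our case the product has hyperideal vertices, which we truncate.

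\subsection{A compact block}

Take eight vectors $a,a',s,s',t,t',b,b'$ of norm $2$ with the diagram of Figure~\ref{fig:Z}. In this section, a prime denotes the image under the evident involution $\iota$ of that diagram.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.25]
\node[nd](a) at (0,1){$a$};\node[nd](s) at (1,1){$s$};\node[nd](t) at (2,1){$t$};\node[nd](b) at (3,1){$b$};
\node[nd](aa) at (0,0){$a'$};\node[nd](ss) at (1,0){$s'$};\node[nd](tt) at (2,0){$t'$};\node[nd](bb) at (3,0){$b'$};
\draw (a)--(s) (s)--(t) (t)--(b) (aa)--(ss) (ss)--(tt) (tt)--(bb) (t)--(tt);
\draw (a)--node[left]{$5$}(aa) (b)--node[right]{$5$}(bb);
\end{tikzpicture}
\caption{The eight main facets of the block $Z$.}
\label{fig:Z}
\end{figure}

The vector
\[\f^2(a+a')+(s+s')-\f(b+b')-\f^{-1}(t+t')\]
is orthogonal to all eight. Let $V_2$ be the quotient of their formal $K$-span by this vector. Put
\[\delta=3+\f,\qquad \mu=\f^3a+2\f^2a'+\sqrt5\f s'+2t'.\]
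The products of $\mu$ with $a,a',s',b$ vanish, and
\[\mu\cdot t'=\f^{-2},\qquad \mu\cdot t=\mu\cdot b'=-2,\qquad \mu\cdot s=-\f^3.\]
Define
\[e=\mu+t-\f^{-1}b',\qquad w=\f\mu+\f^{-1}t-2b,\qquad v=3\mu-(4\f-3)t+2b+\delta b'.\]
These three vectors are orthogonal to $a,a',s',t'$. Their remaining products are as follows.
\[
\begin{array}{c|cccc|ccc|ccc}
 &s&t&b&b'&e&w&v&e'&w'&v'\\\hline
e&-2\f^2&0&0&-2\f&2&0&-2\f\delta&-2\sqrt5\f^3&-2\f^2\delta&-2\f^4\delta\\
w&-\f\delta&0&-\delta&0&0&2\delta&-2\delta&-2\f^2\delta&-\sqrt5\f^3\delta&-2\f^5\delta\\
v&-2\delta&-2\f\delta&0&0&-2\f\delta&-2\delta&2\delta(\delta+1)&-2\f^4\delta&-2\f^5\delta&-6\f^4\delta
\end{array}
\]
The chain $a,a',s',t',t$ has type $[5,3,3,3]$, and $e,w$ are orthogonal to it and to each other. Hence $V_2$ is nondegenerate of signature $(6,1)$. The fourteen vectors (the eight main ones and $e,w,v,e',w',v'$) define an acute-angled polytope $Z$, invariant under $\iota$.

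Every negative entry of the table describes a pair of ultraparallel facets, with two exceptions. The facet $v$ meets $s$ and $w$ at angles $\theta_s$ and $\theta_w$, where
\begin{equation}\label{eq:angles}
\cos^2\theta_s=\frac{\delta}{\delta+1},\qquad \cos^2\theta_w=\frac1{\delta+1},\qquad\text{so}\qquad\theta_s+\theta_w=\frac\pi2 .
\end{equation}
Apart from these two angles and their images under $\iota$, all dihedral angles of $Z$ are $\pi/2$, $\pi/3$ or $\pi/5$.

\begin{proposition}\label{prop:Z}
The polytope $Z$ is compact. The neighbors of $v$ are $a,a',s',t',b',b,s,w$. The neighbors of $w$ are $a,a',s',t',t,b',e,v$.
\end{proposition}

\begin{proof}
For $i\in\{s,a,a',s'\}$ and $j\in\{t,t',b,b'\}$, let $[i,j]$ be the set of main vectors other than $i$ and $j$. These sixteen sets are the vertices of a combinatorial product $\Delta^3\times\Delta^3$. We call their five-element subsets \emph{edges}. Each edge lies in exactly two of the sixteen sets. Up to $\iota$, the sets are as follows.
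\[
\begin{array}{c|cccc}
 &t&t'&b&b'\\\hline
s&(v)&2H_3&(w)&(e)\\
a&(v)&A_2+H_4&E_6&D_6
\end{array}
\]
An entry in parentheses marks a nonelliptic set $X$, to which we assign the indicated vector $\kappa(X)$. We extend $\kappa$ by the rule $\kappa(X')=\kappa(X)'$. Inspection of these four diagrams shows that, up to $\iota$, the only nonelliptic edges are the three chains of type $[5,3,3,3]$
\begin{align*}
L_1&=\{a,a',s',t',t\}=[s,b']\cap[s,b],\\
L_2&=\{a,a',s',t',b'\}=[s,b]\cap[s,t],\\
L_3&=\{b,b',t',s',a'\}=[s,t]\cap[a,t].
\end{align*}
Let $\mathcal V$ consist of the following sets and their images under $\iota$:
\begin{enumerate}
\item the elliptic sets $[i,j]$;
\item the sets $E\cup\{\kappa(X)\}$, where $X$ is a nonelliptic set $[i,j]$ and $E\subset X$ is an elliptic edge;
\item the sets $(L_1\setminus\{x\})\cup\{e,w\}$ for $x\in L_1$, and $(L_2\setminus\{x\})\cup\{w,v\}$ for $x\in L_2$.
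\end{enumerate}

All these sets are elliptic. In (2), the vector $\kappa(X)$ is orthogonal to $X$ unless $X=[a,t]=L_3\cup\{s\}$. In that case $\{v,s\}$ is elliptic and orthogonal to $L_3$. In (3), the added pair is elliptic and orthogonal to the chain.

We check the hypothesis of Lemma~\ref{lem:compact}, according to the number of main vectors in the five-element subset.

\emph{Five main vectors.} An elliptic edge has one completion for each of its two ends. The two completions are different, because the only edges whose two ends have the same value of $\kappa$ are $L_3$ and $L_3'$.

\emph{Four main vectors.} The subset has the form $\{\kappa(X)\}\cup(X\setminus\{x,y\})$. Each of the two edges $X\setminus\{x\}$ and $X\setminus\{y\}$ supplies one completion. The completion has type (2) if that edge is elliptic, and type (3) if it is $L_1$ or $L_2$. If the edge is $L_3$, the four main vectors lie in both $[s,t]$ and $[a,t]$, and the corresponding completion is the one supplied by the other of these two sets. In every case there are exactly two completions.

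\emph{Three main vectors.} The subset is contained only in sets of type (3). It is completed by the two remaining vectors of the chain.

Thus $Z$ is compact, and the neighbors of $v$ and $w$ can be read from $\mathcal V$.
\end{proof}

\subsection{Gluing the blocks}

Write $Z_v$ for the facet $v$ of $Z$. The vectors $a,a',s',t',b',b$ form a basis of $v^\perp$ with diagram $[5,3,3,3,5]$. Let $g$ be the isometry of $V_2$ that reverses this chain and sends $v$ to $-v$.

Within $v^\perp$, the facet $Z_v$ is bounded by this chain and by the projections of $w$ and $s$. The projection of $w$ is orthogonal to $L_2$ and has negative product with $b$. The projection of $s$ is orthogonal to $L_3$ and has negative product with $a$. Since $g$ exchanges $L_2$ with $L_3$ and $a$ with $b$, it exchanges the two projections up to positive factors. Hence $gZ_v=Z_v$, and $gZ$ lies on the other side of $v^\perp$.

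Put
\[\tau=g\iota,\qquad T=\bigcup_{j\in\Z}\tau^jZ.\]

\begin{proposition}\label{prop:T}
The set $T$ is a Coxeter polytope with a locally finite family of facets. The group $\langle\tau\rangle\cong\Z$ acts on it freely, with compact quotient. The facets $\tau^jw$, $j\in\Z$, are pairwise disjoint, admissible in $T$, and isometric to $F$.
\end{proposition}

\begin{proof}
The block $Z$ lies in the slab between the ultraparallel hyperplanes $v'^\perp$ and $v^\perp$. Since $\tau v'=-v$, the translates of this slab tile $\H^6$. So the blocks $\tau^jZ$ form a locally finite family with disjoint interiors, and $\langle\tau\rangle$ acts freely.

The blocks $Z$ and $\tau Z=gZ$ share the facet $Z_v$. At six of its ridges, both angles are right angles. At the other two, an angle $\theta_w$ of one block meets an angle $\theta_s$ of the other, and their sum is $\pi/2$ by \eqref{eq:angles}. Therefore $T$ is convex and is a Coxeter polytope.

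The facet $w$ of $Z$ is orthogonal to all its neighbors except $v$. Along its ridge with $v$, the polytope $T$ has a right angle. So it is an admissible facet of $T$.

The vectors $a,a',s',t',t,b'$ have the diagram of $f_1,\dots,f_6$. The vector $e$ is orthogonal to $L_1$ and has negative product with $b'$. The projection of $v$ to $w^\perp$ is orthogonal to $L_2$ and has negative product with $t$. Hence the facet $w$ is isometric to $F$. Finally, $w$ does not meet $v'$, so its translates are pairwise disjoint.
\end{proof}

\section{Commensurability invariant}\label{sec:inv}

Let $V$ be a quadratic space over a totally real field $k$, of signature $(n,1)$ at the given real place and definite at all others. A lattice contained in the $k$-points of $\mathrm{O}(V)$ is quasi-arithmetic, with adjoint trace field $k$ and ambient group $\mathrm{PO}(V)$. Two such groups are $k$-isogenous exactly when the two spaces are similar \cite[2.6]{GPS}. We use the following two results.

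\begin{lemma}[{\cite[Corollary 2.1.1]{BDR}}]\label{lem:dense}
Two quasi-arithmetic lattices whose intersection is Zariski dense have the same ambient group.
\end{lemma}

\begin{lemma}[{\cite[\S3.4]{GMZZ}, after \cite[Lemma 3.5]{GL14}}]\label{lem:overlap}
Let $n\geq3$. Let $X$ and $X'$ be compact suborbifolds with totally geodesic boundary of two quasi-arithmetic hyperbolic $n$-orbifolds, which have the same trace field $k$ and whose ambient groups are not $k$-isogenous. Let $U$ and $U'$ be embedded suborbifolds with totally geodesic boundary of one complete hyperbolic $n$-orbifold. If $U$ and $U'$ are finite covers of $X$ and $X'$ respectively, then $U\cap U'$ has empty interior.
\end{lemma}

For a Coxeter polytope $P$, write $W_P$ for its reflection group. All normals of $P_1$ and $P_2$ lie in $V_1$. All normals of $T$ lie in $V_2$, and $\tau$ is defined over $K$.

\begin{proposition}\label{prop:ambient}
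The cocompact lattices $W_{P_1}$, $W_{P_2}$ and $W_T\rtimes\langle\tau\rangle$ are quasi-arithmetic over $K$. The ambient group of the first two is not $K$-isogenous to that of the third.
\end{proposition}

\begin{proof}
Let $H$ be the quadratic space spanned by a chain $[5,3,3,3]$ of vectors of norm $2$. The leading principal minors of its Gram matrix are
\[2,\quad 3-\f,\quad 2\f^{-2},\quad \f^{-4},\quad -2\f^{-3}.\]
Their Galois conjugates are all positive.

The chain $h_1,\dots,h_4,c'$ with the vectors $d,d+m$, and the chain $L_1$ with the vectors $e,w$, give orthogonal decompositions
\[V_1\cong H\oplus\langle2\rangle\oplus\langle2\rangle,\qquad V_2\cong H\oplus\langle2\rangle\oplus\langle2\delta\rangle.\]
Since $\delta$ is totally positive, both spaces are definite at the second real place. This proves quasi-arithmeticity.

The element $\delta$ has norm $11$, and $\f\equiv8\pmod\delta$. We work over the completion $\Q_{11}$ of $K$ at $\delta$. There $V_1$ is unimodular of rank $7$, so its Witt index is $3$.

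The space $H\oplus\langle2\rangle$ is unimodular of rank $6$, and the negative of its determinant is $4\f^{-3}$. This is not a square, because $8$ is not a square modulo $11$. So $H\oplus\langle2\rangle$ is the sum of two hyperbolic planes and an anisotropic unimodular plane. Adding $\langle2\delta\rangle$ to that plane gives an anisotropic ternary space. Hence $V_2$ has Witt index $2$.

Similar spaces have equal Witt index, so $V_1$ and $V_2$ are not similar.
\end{proof}

\section{Makarov's garlands in dimension six}\label{sec:garland}

Fix isometries from the facet $d$ of $P_1$ and of $P_2$ to the facet $w$ of $T$, and transport them to $\tau^jw$ by $\tau^j$. Let $\alpha\in\{1,2\}^{\Z/N\Z}$ be a cyclic word. For every $j\in\Z$, glue a copy of $P_{\alpha_j}$ to $T$ along $\tau^jw$. We call these copies \emph{caps}.

By Proposition~\ref{prop:T}, the result is a Coxeter polytope $T_\alpha$ invariant under $\tau^N$. Put
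\[\Gamma_\alpha=W_{T_\alpha}\rtimes\langle\tau^N\rangle.\]
This is a cocompact lattice of covolume at most $N(\vol Z+\vol P_2)$. The union of $N$ consecutive blocks with their caps is a convex fundamental polytope. Two of its facets are identified by $\tau^N$, and the others are mirrors.

Every element of finite order in $\Gamma_\alpha$ has trivial image in $\langle\tau^N\rangle$. Hence
\[W(\Gamma_\alpha)=W_{T_\alpha},\qquad \Gamma_\alpha/W(\Gamma_\alpha)\cong\Z.\]

\subsection{The regions of a garland}

Let $W_0$ be generated by the reflections in the facets of $T$ other than the $\tau^jw$, and put $R_0=W_0T$. For $i=1,2$, let $W_i$ be generated by the reflections in the facets of $P_i$ other than $d$, and put $R_i=W_iP_i$. The omitted facets are admissible and pairwise disjoint, so each $R_i$ is a convex domain bounded by disjoint hyperplanes. The three domains do not depend on $\alpha$ or $N$.

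The $\Gamma_\alpha$-translates of the gluing hyperplanes cut $\H^6$ into \emph{tube regions}, which are the translates of $R_0$, and \emph{cap regions}, which are isometric to $R_1$ or $R_2$. Each of these hyperplanes has a tube region on one side and a cap region on the other.

\begin{lemma}\label{lem:regions}
The groups $W_0,W_1,W_2$ are Zariski dense, and the groups $\Isom(R_i)$ are discrete. The domains $R_1$ and $R_2$ are not isometric.
\end{lemma}

\begin{proof}
The group $W_0$ contains the reflections in the eight main vectors. The groups $W_1$ and $W_2$ contain the reflections in $h_1,\dots,h_5,c,c'$. Each of these two sets spans $\R^{6,1}$ and has a connected diagram. So each $W_i$ acts irreducibly on $\R^{6,1}$, and its Zariski closure therefore contains $\mathrm{SO}(6,1)$ \cite{BdlH}.

By irreducibility, the normals of the boundary hyperplanes of $R_i$ span $\R^{6,1}$. The closed group $\Isom(R_i)$ permutes this locally finite family of hyperplanes. Its identity component fixes every normal, and so it is trivial. Thus $\Isom(R_i)$ is discrete.

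For $i=1,2$, the group $W_i$ acts cocompactly on $R_i$, so it has finite index in $\Isom(R_i)$. The ratio of volume to boundary area of the quotient does not change on passing to a subgroup of finite index. It is therefore an isometry invariant of $R_i$. This ratio equals $\vol P_i/\vol F$, which is different for $i=1$ and $i=2$.
\end{proof}

\begin{lemma}\label{lem:match}
Suppose $h\in\Isom(\H^6)$ and the group $\Gamma_\alpha\cap h\Gamma_\beta h^{-1}$ has finite index in both $\Gamma_\alpha$ and $h\Gamma_\beta h^{-1}$. Then $h$ sends the tube regions of $\beta$ to those of $\alpha$, and the cap regions of $\beta$ to those of $\alpha$.
\end{lemma}

\begin{proof}
Consider the compact orbifolds
\[X_0=(W_0\rtimes\langle\tau\rangle)\backslash R_0,\qquad X_i=W_i\backslash R_i\quad(i=1,2).\]
Each has totally geodesic boundary and embeds in its double. The group of that double has index two in one of the lattices of Proposition~\ref{prop:ambient}.

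Pass to the common finite cover of the two garlands. There the tube regions of either garland project to finite covers of $X_0$, and the cap regions project to finite covers of $X_1$ or $X_2$. By Lemma~\ref{lem:overlap}, a tube region of one garland has no interior point in common with a cap region of the other.

The tube and cap regions of each garland cover $\H^6$. Hence the union of the tube regions is the same for the two garlands, and so is the union of the cap regions. The regions are the connected components of these unions.
\end{proof}

\subsection{Counting the classes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lattice $\Gamma_\alpha$ shares the Zariski-dense subgroup $W_0$ with $W_T\rtimes\langle\tau\rangle$. It also shares a conjugate of $W_1$ or $W_2$ with a conjugate of $W_{P_1}$ or $W_{P_2}$. If $\Gamma_\alpha$ were quasi-arithmetic, Lemma~\ref{lem:dense} would contradict Proposition~\ref{prop:ambient}. It remains to count commensurability classes.

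The group $W_0\rtimes\langle\tau\rangle$ acts cocompactly on $R_0$. By Lemma~\ref{lem:regions}, it has finite index $q$ in $\Isom(R_0)$, and $q$ is an absolute constant. The subgroup $G_N=W_0\rtimes\langle\tau^N\rangle$ has index $qN$ in $\Isom(R_0)$. It is contained in $\Gamma_\alpha$ for every word $\alpha$ of length $N$.

Fix such an $\alpha$. Let $\beta$ be a word of length $N$ such that $h\Gamma_\beta h^{-1}$ and $\Gamma_\alpha$ share a subgroup of finite index. By Lemma~\ref{lem:match}, $hR_0$ is a tube region of $\alpha$. After multiplying $h$ on the left by an element of $\Gamma_\alpha$, we may assume that $h\in\Isom(R_0)$.

The cap region of $\beta$ behind the hyperplane $(\tau^jw)^\perp$ is isometric to $R_{\beta_j}$. Its image under $h$ is the cap region of $\alpha$ behind $h(\tau^jw)^\perp$. Since $R_1$ and $R_2$ are not isometric, $\alpha$ and $h$ determine every letter $\beta_j$. Replacing $h$ by $\gamma h$ with $\gamma\in G_N$ does not change these letters. So $\beta$ depends only on $\alpha$ and the coset $G_Nh$, and there are at most $qN$ possibilities for $\beta$.

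The words of length $N$ therefore give at least $2^N/(qN)$ commensurability classes. All the corresponding lattices have covolume at most $CN$, where $C=\vol Z+\vol P_2$. The theorem follows for any $c$ with $1<c<2^{1/C}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} reduces the question of \cite{BDR} in dimension six to finding one more polytope. Suppose some compact quasi-arithmetic Coxeter $6$-polytope over $K$ has an admissible facet isometric to $F$, and its ambient group is not $\mathrm{PO}(V_1)$. Attach to it longer and longer chains of copies of $P_1$, glued along $d$ and $d'$. By the argument of \cite{BDR} (see also \cite[\S3.4]{GMZZ}), this gives infinitely many pairwise incommensurable compact Coxeter polytopes. We do not know whether such a polytope exists.
\end{remark}

\end{document}
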